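\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem*{Def}{Definition}
\theoremstyle{definition}
\newtheorem*{Ex}{Example}
\newtheorem*{Rem}{Remark}

\newcommand{\red}{/\!\!/}
\newcommand{\Dim}{\mathbf{dim}\,}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Bor}{Bor}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator*{\Av}{Av}

\begin{document}

\title{Gram matrices and the Hall module of a quiver with involution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Self-dual representations of quivers, Hall modules, quantum groups.}
\subjclass[2020]{Primary 16G20; Secondary 17B37}

\begin{abstract}
We give a short proof of Young's theorem that the Hall module of a quiver with involution carries an action of the reduced $\sigma$-analogue of the associated quantum Kac-Moody algebra. The proof uses only linear algebra over a finite field and treats all dualities at once. We regard a self-dual representation as a family of Gram matrices, so that extending it means adding rows and columns freely. A single double count then replaces the homological algebra of the original argument.
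\end{abstract}

\maketitle

\section*{Introduction}

Let $Q$ be a loopless quiver with a contravariant involution $\sigma$. After a choice of signs one can speak of self-dual representations of $Q$ over $\mathbb{F}_q$, the basic examples being the orthogonal and symplectic representations of \cite{DW}. Young \cite{Young} showed that their isometry classes span a module and comodule $\mathcal{M}_Q$ over the Hall algebra of $Q$. His main theorem \cite[Theorem 3.5]{Young} says that the action $F_i$ and coaction $E_i$ of the simple representations extend to an action of the algebra $B_\sigma(\mathfrak{g}_Q)$ of Enomoto and Kashiwara \cite{EK}. The difficulty lies in the relation
\[
E_iF_j=\nu^{-(\epsilon_i,\epsilon_j)}F_jE_i+\delta_{i,j}+\delta_{i,\sigma(j)}T_i .
\]
The proof in \cite{Young}, modelled on that of Green's formula \cite{Green}, has two homological stages. The first computes the weighted number of self-dual extensions by an analysis of stabilizers and of \textit{extensions panach\'ees} \cite[\S 2.3]{Young}. The second computes further stabilizers and counts the ways of lifting one configuration of self-dual exact sequences to another \cite[Lemmas 3.6--3.8, Proposition 3.9]{Young}.

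In this paper we prove the same theorem, in the same generality, without either stage. In Section \ref{sec:quivers} we describe a self-dual representation as a family of sesquilinear forms, one for each node and one for each arrow. In these terms, an extension by simple representations is obtained by bordering all of the Gram matrices with new rows and columns. The main point is to let the forms at the nodes vary along with those at the arrows. The new entries are then constrained only by symmetry, and one has to count only splittings of vector spaces. Neither Witt's theorem nor the structure of an isometry group is needed. This count is Lemma \ref{lem:count} in Section \ref{sec:border}.

In Section \ref{sec:module} we deduce Young's theorem, restated as Theorem \ref{thm:main}. Lemma \ref{lem:count} shows that, up to normalization, $E_i$ averages a function over all borderings. The term $F_jE_i$ appears because two added rows of a Gram matrix can be chosen independently of each other. No result of \cite{Young} is used.

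Several ingredients come from earlier work. The three cases in the final computation, and the use of adjointness to pass from $F_i$ to $E_i$, are those of \cite{Young}. For a constant function, Lemma \ref{lem:count} is a special case of \cite[Theorem 2.9]{Young}; we neither need nor reprove that result for general hereditary categories. The translation between self-dual representations and systems of forms is classical \cite{Serg}, and Lemma \ref{lem:serre} is Ringel's Serre relation \cite{Ringel}. Restriction was defined by Lusztig \cite{Lusztig} as integration over a vector space of extensions. With his methods, Enomoto \cite{Enomoto} and Varagnolo and Vasserot \cite{VV} realized highest weight $B_\sigma(\mathfrak{g}_Q)$-modules by perverse sheaves when $\sigma$ fixes no node. The relation above has the shape of a Mackey formula, and Bu and Hennecart \cite{BH} have recently proved a general Mackey formula for sheaves on smooth stacks by stratifying a Steinberg stack. Our contribution is the elementary count which makes both the homological algebra and the geometry unnecessary for Young's theorem.

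\textbf{Notations and assumptions:} We fix $k=\mathbb{F}_q$ with $q$ odd, and an automorphism $\lambda\mapsto\bar\lambda$ of $k$ whose square is the identity. Put $\kappa=1$ if this automorphism is trivial and $\kappa=0$ otherwise. For $s=\pm1$ the set $k_s=\{\lambda\in k\mid\bar\lambda=s\lambda\}$ then has $q^{(1+\kappa s)/2}$ elements. Forms are linear in the first variable and conjugate-linear in the second. Let $\nu=q^{-1/2}$, let $\nu_0$ be $\nu$ if $\kappa=1$ and $\sqrt{\nu}$ if $\kappa=0$, and let $R=\mathbb{Q}[\nu_0,\nu_0^{-1}]\subset\mathbb{R}$. Quantum factorials and binomial coefficients are formed from $[n]=(\nu^n-\nu^{-n})/(\nu-\nu^{-1})$. The symbol $\Av$ denotes the average over a finite set.

\section{Quivers with involution}
\label{sec:quivers}

\subsection{Quivers and the Serre relations}

Let $Q=(Q_0,Q_1)$ be a finite quiver without loops, with $c_{ij}$ arrows from $i$ to $j$. Oriented cycles are allowed, and all representations are finite dimensional over $k$. The Euler form on $\mathbb{Z}^{Q_0}$ is given on the standard basis by $\langle\epsilon_i,\epsilon_j\rangle=\delta_{i,j}-c_{ij}$, and $(d,d')=\langle d,d'\rangle+\langle d',d\rangle$. Let $S_i$ be the simple representation of dimension vector $\epsilon_i$.

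For a sequence of nodes $\mathbf{i}=(i_1,\dots,i_l)$, put $\gamma(\mathbf{i})=\sum_{r<t}\langle\epsilon_{i_t},\epsilon_{i_r}\rangle$. Let $\fl_{\mathbf{i}}(U)$ be the number of composition series of a representation $U$ whose factors, starting from the bottom, are $S_{i_1},\dots,S_{i_l}$. We recall the Serre relation in the Hall algebra, with its standard proof.

\begin{Lem}[\cite{Ringel}; see also \cite{Schiffmann}]
\label{lem:serre}
Let $i\neq j$ and $a=1-(\epsilon_i,\epsilon_j)$. Let $\mathbf{i}(p)$ consist of $p$ copies of $i$, then $j$, then $a-p$ copies of $i$. For every representation $U$,
\[
\sum_{p=0}^a(-1)^p\qbin{a}{p}\nu^{-\gamma(\mathbf{i}(p))}\fl_{\mathbf{i}(p)}(U)=0 .
\]
\end{Lem}

\begin{proof}
We may assume $\Dim U=a\epsilon_i+\epsilon_j$. Let $I\subset U_i$ be the sum of the images of the arrows $j\to i$, and $K\subset U_i$ the common kernel of the arrows $i\to j$. Then $d:=\dim I\leq c_{ji}<\dim K$. A series of type $\mathbf{i}(p)$ is a complete flag in $U_i$ whose $p$-dimensional member lies between $I$ and $K$. So we may assume $I\subset K$, and we put $n=\dim K/I$. The space $k^p$ has $\nu^{-\binom{p}{2}}[p]!$ complete flags, and $\gamma(\mathbf{i}(p))=\binom{a}{2}-pc_{ji}-(a-p)c_{ij}$. With $p=d+u$, the sum is therefore a multiple of
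\[
\sum_{u=0}^n(-1)^uq^{\binom{u}{2}+u(d-c_{ji})}\,\vert\Gr_u(k^n)\vert=\prod_{t=0}^{n-1}\bigl(1-q^{t+d-c_{ji}}\bigr),
\]
where the equality is the $q$-binomial theorem. The factor with $t=c_{ji}-d$ is zero.
\end{proof}

\subsection{Self-dual representations as systems of forms}

Fix an involution $\sigma$ of $Q$. Thus $\sigma$ acts on nodes and arrows with square the identity, sends an arrow $i\to j$ to an arrow $\sigma(j)\to\sigma(i)$, and fixes every arrow $\sigma(i)\to i$. It follows that
\begin{equation}
\label{eq:euler}
\langle\sigma(d),\sigma(d')\rangle=\langle d',d\rangle .
\end{equation}
Fix also signs $s_i=s_{\sigma(i)}$ for the nodes and signs $\tau_\alpha$ for the arrows, such that $\tau_\alpha\tau_{\sigma(\alpha)}=s_is_j$ for $\alpha:i\to j$. Together with $\lambda\mapsto\bar\lambda$, these data give all of the dualities of \cite[\S 3.2]{Young}.

\begin{Def}
A self-dual representation is a representation $(N,\{n_\alpha\})$ with a non-degenerate form $b$ on $\bigoplus_iN_i$, pairing $N_i$ only with $N_{\sigma(i)}$, such that
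\[
b(u,v)=s_i\overline{b(v,u)},\qquad b(n_\alpha u,v)=\tau_\alpha\, b(u,n_{\sigma(\alpha)}v)
\]
for all $u\in N_i$, all $v\in N$ and all arrows $\alpha$ starting at $i$.
\end{Def}

An isometry is an isomorphism preserving $b$. We write $M\simeq_SN$ if one exists, and $a_S(N)$ for the number of isometries of $N$. Sums over self-dual representations always run over isometry classes. There are finitely many of these in each dimension vector, and that vector is $\sigma$-invariant. The orthogonal of a subrepresentation $U\subset N$ is again a subrepresentation. If $U$ is isotropic, meaning $U\subset U^\perp$, then the reduction $N\red U=U^\perp/U$ is self-dual.

We put nodes and arrows on the same footing. Let $\Omega=Q_0\sqcup Q_1$, a node $i$ being regarded as the trivial path $i\to i$. The number of elements $\omega:i\to j$ of $\Omega$ is
\begin{equation}
\label{eq:paths}
\delta_{i,j}+c_{ij}=2\delta_{i,j}-\langle\epsilon_i,\epsilon_j\rangle .
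\end{equation}
For an arrow $\alpha:i\to j$ put $s_\alpha=s_i\tau_\alpha$, so that $s_{\sigma(\omega)}=s_\omega$ for all $\omega\in\Omega$. Let $b_i$ be the restriction of $b$ to $N_i\times N_{\sigma(i)}$, and let $b_\alpha(u,v)=b(n_\alpha u,v)$. As $b$ is non-degenerate, $n_\alpha$ and $b_\alpha$ determine each other. Hence a self-dual representation is the same thing as a graded vector space $N$ with a form $b_\omega$ on $N_i\times N_{\sigma(j)}$ for each $\omega:i\to j$ in $\Omega$, such that
\begin{equation}
\label{eq:sym}
b_\omega(u,v)=s_\omega\,\overline{b_{\sigma(\omega)}(v,u)}
\end{equation}
and $b=\sum_{i\in Q_0}b_i$ is non-degenerate. Here each $b_\omega$ is extended by zero to $N\times N$. The forms of $N\red U$ are induced by restricting those of $N$ to $U^\perp$.

The twist of the Hall module involves the values on simple representations of Young's self-dual Euler form $\mathcal{E}$. We take their explicit expression as the definition:
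\[
\mathcal{E}(\epsilon_i)=\delta_{i,\sigma(i)}\frac{1-\kappa s_i}{2}-\sum_{\alpha\in Q_1,\ \alpha:\sigma(i)\to i}\frac{1+\kappa s_\alpha}{2}.
\]
Equivalently,
\begin{equation}
\label{eq:E}
\prod_{\omega\in\Omega,\ \omega:\sigma(i)\to i}\vert k_{s_\omega}\vert=q^{\delta_{i,\sigma(i)}-\mathcal{E}(\epsilon_i)} .
\end{equation}
For a self-dual representation $M$ we abbreviate
\[
w_i(M)=q^{-\langle\Dim M,\epsilon_i\rangle-\mathcal{E}(\epsilon_i)} .
\]

\section{An identity for bordered Gram matrices}
\label{sec:border}

Fix a sequence of nodes $\mathbf{i}=(i_1,\dots,i_l)$. Only $l=1$ and $l=2$ will be needed.

\begin{Def}
Let $M$ and $N$ be self-dual representations.
\begin{enumerate}
\item A frame of type $\mathbf{i}$ in $N$ is a tuple $x$ of linearly independent vectors $x_r\in N_{i_r}$ which are killed by all structure maps and span an isotropic subspace. We write $N\red x$ for the reduction by this subspace.
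\item A bordering of $M$ of type $\mathbf{i}$ is any extension of the forms $b_\omega$, $\omega\in\Omega$, to the graded space $M\oplus\bigoplus_rky_r$, where $y_r$ has degree $\sigma(i_r)$, subject only to \eqref{eq:sym}. The set of these is $\Bor_{\mathbf{i}}(M)$.
\end{enumerate}
\end{Def}

By \eqref{eq:sym}, a bordering amounts to independent and arbitrary choices of
\begin{enumerate}
\item[(a)] a linear form $b_\omega(-,y_r)$ on $M_j$, for each $r$ and each $\omega:j\to i_r$;
\item[(b)] a scalar $b_\omega(y_r,y_r)\in k_{s_\omega}$, for each $r$ and each $\omega:\sigma(i_r)\to i_r$;
\item[(c)] a scalar $b_\omega(y_r,y_t)\in k$, for each $r<t$ and each $\omega:\sigma(i_r)\to i_t$.
\end{enumerate}
In (b) we used that these $\omega$ are fixed by $\sigma$.

Given $\beta\in\Bor_{\mathbf{i}}(M)$, adjoin further vectors $e_r$ of degree $i_r$. Define forms on
\[
M^\beta=\bigoplus_rke_r\ \oplus\ M\ \oplus\ \bigoplus_rky_r
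\]
by the block Gram matrices
\begin{equation}
\label{eq:gram}
b=\begin{pmatrix}0&0&1\\0&b^M&*\\ D&*&*\end{pmatrix},\qquad
b_\alpha=\begin{pmatrix}0&0&0\\0&b^M_\alpha&*\\0&*&*\end{pmatrix}\quad(\alpha\in Q_1),
\end{equation}
where $D=\mathrm{diag}(s_{i_r})$ and the stars are the entries of $\beta$. Whatever these entries are, $b$ is non-degenerate. So $M^\beta$ is a self-dual representation, $e=(e_1,\dots,e_l)$ is a frame in it, and $M^\beta\red e=M$.

\begin{Ex}
Let $Q$ be the quiver $1\xrightarrow{\alpha}2$, with $\kappa=s_\alpha=1$. Up to isometry, a self-dual representation is a vector space $M_1$ with a symmetric bilinear form $b_\alpha$. A bordering of type $2$ enlarges the matrix of this form by an arbitrary row and the matching column. A bordering of type $1$ enlarges it by zeros.
\end{Ex}

\begin{Lem}
\label{lem:count}
Let $\Phi(N,x)$ be a real valued, isometry invariant function of a self-dual representation $N$ and a frame $x$ of type $\mathbf{i}$ in $N$. Then, for every self-dual $M$,
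\[
\sum_N\frac{1}{a_S(N)}\sum_{x:\,N\red x\simeq_SM}\Phi(N,x)
=\frac{w_{\mathbf{i}}(M)}{a_S(M)}\Av_{\beta\in\Bor_{\mathbf{i}}(M)}\Phi(M^\beta,e),
\]
where $w_{\mathbf{i}}(M)=\prod_rw_{i_r}(M)\prod_{r<t}q^{-\langle\epsilon_{\sigma(i_r)},\epsilon_{i_t}\rangle}$.
\end{Lem}

\begin{proof}
Let $m=\Dim M$. For fixed $N$, we count pairs consisting of a bordering $\beta$ and an isometry $\phi:M^\beta\to N$. All of the $M^\beta$ have the same underlying graded space, and $\beta$ is recovered from the linear map $\phi$ by pulling back forms. By \eqref{eq:gram}, a graded linear map $\phi$ occurs if and only if
\begin{enumerate}
\item[(i)] $x=\phi(e)$ is a frame,
\item[(ii)] $\phi$ maps $M$ into $x^\perp$ and induces an isometry $M\to N\red x$, and
\item[(iii)] $b(x_r,\phi(y_t))=\delta_{r,t}$ for all $r,t$.
\end{enumerate}
Fix a frame $x$ with $N\red x\simeq_SM$. There are $a_S(M)$ isometries in (ii), and each has $\prod_rq^{m_{i_r}}$ graded lifts to $x^\perp$. Condition (iii) says that $\phi(y_t)$ lies in a certain coset of $(x^\perp)_{\sigma(i_t)}$, a space of dimension $m_{i_t}+\sum_r\delta_{i_r,\sigma(i_t)}$. So exactly $a_S(M)L$ pairs $(\beta,\phi)$ have $\phi(e)=x$, where
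\[
L=\prod_rq^{2m_{i_r}}\cdot\prod_rq^{\delta_{i_r,\sigma(i_r)}}\cdot\prod_{r<t}q^{2\delta_{\sigma(i_r),i_t}} .
\]
Give each pair the weight $\Phi(N,\phi(e))/a_S(N)$ and sum over all pairs and all $N$. Each $\beta$ occurs for exactly one $N$, with $a_S(N)$ choices of $\phi$. Hence $a_S(M)L$ times the left-hand side of the lemma equals $\sum_\beta\Phi(M^\beta,e)$.

It remains to count borderings. By \eqref{eq:paths} and \eqref{eq:E}, the numbers of choices in (a), (b) and (c) are
\[
\prod_rq^{2m_{i_r}-\langle m,\epsilon_{i_r}\rangle},\qquad
\prod_rq^{\delta_{i_r,\sigma(i_r)}-\mathcal{E}(\epsilon_{i_r})},\qquad
\prod_{r<t}q^{2\delta_{\sigma(i_r),i_t}-\langle\epsilon_{\sigma(i_r)},\epsilon_{i_t}\rangle}.
\]
Thus $\vert\Bor_{\mathbf{i}}(M)\vert=L\,w_{\mathbf{i}}(M)$, and the lemma follows.
\end{proof}

\section{\texorpdfstring{The $B_\sigma(\mathfrak{g}_Q)$-module structure}{The module structure}}
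\label{sec:module}

\begin{Def}[\cite{EK}]
The specialized reduced $\sigma$-analogue $B_\sigma(\mathfrak{g}_Q)_{\nu_0}$ is the $R$-algebra with generators $E_i$, $F_i$ and invertible generators $T_i$, $i\in Q_0$, and relations
\begin{enumerate}
\item $T_iT_j=T_jT_i$ and $T_{\sigma(i)}=T_i$;
\item $T_iE_jT_i^{-1}=\nu^{(\epsilon_j+\epsilon_{\sigma(j)},\epsilon_i)}E_j$ and $T_iF_jT_i^{-1}=\nu^{-(\epsilon_j+\epsilon_{\sigma(j)},\epsilon_i)}F_j$;
\item $E_iF_j=\nu^{-(\epsilon_i,\epsilon_j)}F_jE_i+\delta_{i,j}+\delta_{i,\sigma(j)}T_i$;
\item $\sum_{p=0}^a(-1)^p\qbin{a}{p}F_i^pF_jF_i^{a-p}=0$ for $i\neq j$ and $a=1-(\epsilon_i,\epsilon_j)$, and the same with $E$ in place of $F$.
\end{enumerate}
\end{Def}

The Hall module $\mathcal{M}_Q$ is the free $R$-module on the isometry classes $[M]$ of self-dual representations. Let $G^N_{S_i,M}$ be the number of isotropic subrepresentations $U\subset N$ with $U\simeq S_i$ and $N\red U\simeq_SM$. Young's twist $\nu^{-\langle\Dim M,\epsilon_i\rangle-\mathcal{E}(\epsilon_i)}$ is $w_i(M)^{-1/2}$, and $S_i$ has $q-1$ automorphisms, so his operators are
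\begin{align*}
F_i[M]&=w_i(M)^{-1/2}\sum_NG^N_{S_i,M}[N],\\
E_i[N]&=\sum_Mw_i(M)^{-1/2}\,\frac{(q-1)a_S(M)}{a_S(N)}\,G^N_{S_i,M}[M],\\
T_i[M]&=\nu^{-(\Dim M,\epsilon_i)-\mathcal{E}(\epsilon_i)-\mathcal{E}(\epsilon_{\sigma(i)})}[M].
\end{align*}

\begin{Thm}[{\cite[Theorem 3.5]{Young}}]
\label{thm:main}
For every loopless quiver with involution and every choice of duality, these operators define an action of $B_\sigma(\mathfrak{g}_Q)_{\nu_0}$ on $\mathcal{M}_Q$.
\end{Thm}

\begin{proof}[Beginning of proof]
We view an element $f=\sum_Mf(M)[M]$ as a finitely supported function on isometry classes. For the non-degenerate symmetric form $(f,g)_{\mathcal{M}}=\sum_Mf(M)g(M)/a_S(M)$, the definitions give at once
\begin{equation}
\label{eq:adj}
(E_if,g)_{\mathcal{M}}=(q-1)(f,F_ig)_{\mathcal{M}} .
\end{equation}
By \eqref{eq:euler}, $T_i$ is multiplication by the function $(w_iw_{\sigma(i)})^{-1/2}$, which gives relation (1). Relation (2) holds because $F_j$ adds $\epsilon_j+\epsilon_{\sigma(j)}$ to the dimension vector and $E_j$ subtracts it.

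For isotropic $U\subset N$, the isotropic subrepresentations of $N\red U$ are the $V/U$ with $V\supset U$ isotropic, and $(N\red U)\red(V/U)=N\red V$. Hence the coefficient of $[N]$ in $F_{i_1}\cdots F_{i_l}[M]$ is
\[
C\,\nu^{-\gamma(\mathbf{i})}\sum_U\fl_{\mathbf{i}}(U),\qquad
C=\prod_rw_{i_r}(M)^{-1/2}\prod_{r<t}\nu^{-\langle\epsilon_{\sigma(i_t)},\epsilon_{i_r}\rangle},
\]
where $U$ runs over the isotropic subrepresentations of $N$ with $N\red U\simeq_SM$. By \eqref{eq:euler}, $C$ does not depend on the order of $i_1,\dots,i_l$. So Lemma \ref{lem:serre} gives relation (4) for the $F_i$, and \eqref{eq:adj} transfers it to the $E_i$.
\end{proof}

Only relation (3) is left. An isotropic copy of $S_i$ contains $q-1$ frames of type $i$. Using this, and Lemma \ref{lem:count} with $\Phi(N,x)=f(N)$, we can rewrite the operators as
\begin{equation}
\label{eq:ops}
\begin{aligned}
(F_if)(N)&=\frac{1}{q-1}\sum_{x\text{ of type }i}(w_i^{-1/2}f)(N\red x),\\
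(E_if)(M)&=w_i(M)^{1/2}\Av_{\beta\in\Bor_i(M)}f(M^\beta).
\end{aligned}
\end{equation}

\begin{proof}[Completion of the proof of Theorem \ref{thm:main}]
Let $f,g\in\mathcal{M}_Q$, and put $\tilde f=w_j^{-1/2}f$ and $\tilde g=w_i^{-1/2}g$. By \eqref{eq:adj} and \eqref{eq:ops},
\[
(E_iF_jf,g)_{\mathcal{M}}=\frac{1}{q-1}\sum_N\frac{1}{a_S(N)}\sum_{x_1,x_2}\tilde g(N\red x_1)\,\tilde f(N\red x_2),
\]
where $x_1$ and $x_2$ are frames in $N$ of types $i$ and $j$, respectively. Each pair falls under exactly one of the following cases.

\smallskip
\emph{Case 1: $x_1$ and $x_2$ are proportional.} This requires $i=j$. There are then $q-1$ choices of $x_2$ for each $x_1$, and the two reductions coincide. By Lemma \ref{lem:count} with $l=1$, the contribution is
\[
\delta_{i,j}\sum_M\frac{w_i(M)}{a_S(M)}\tilde f(M)\tilde g(M)=\delta_{i,j}(f,g)_{\mathcal{M}} .
\]

\emph{Case 2: $b(x_1,x_2)\neq0$.} This requires $j=\sigma(i)$. The two vectors span a non-degenerate plane on which the structure maps vanish. So $N$ is the orthogonal sum of this plane and a self-dual representation $M$, and both reductions are isometric to $M$. The isometry classes of triples $(N,x_1,x_2)$ correspond bijectively to the pairs formed by a scalar $b(x_1,x_2)\in k^\times$ and a class $[M]$. The isometries of $N$ fixing $x_1$ and $x_2$ are those of $M$, so the orbit of $(x_1,x_2)$ has $a_S(N)/a_S(M)$ elements. The contribution is
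\[
\delta_{i,\sigma(j)}\sum_M\frac{\tilde f(M)\tilde g(M)}{a_S(M)}=\delta_{i,\sigma(j)}(T_if,g)_{\mathcal{M}} .
\]

\emph{Case 3: $(x_1,x_2)$ is a frame of type $(i,j)$.} We apply Lemma \ref{lem:count} with $l=2$ to each possible reduction $Z$ of $N$ by this frame. By (a)--(c), a bordering $\beta\in\Bor_{(i,j)}(Z)$ consists of three independent pieces: a bordering $\beta_1\in\Bor_i(Z)$, a bordering $\beta_2\in\Bor_j(Z)$, and the scalars $b_\omega(y_1,y_2)$. Reduction by $e_r$ deletes the rows and columns of $e_r$ and $y_r$ from \eqref{eq:gram}. Hence $Z^\beta\red e_1=Z^{\beta_2}$ and $Z^\beta\red e_2=Z^{\beta_1}$. The average therefore factors, and the contribution is
\[
\frac{1}{q-1}\sum_Z\frac{w_i(Z)w_j(Z)\,q^{-\langle\epsilon_{\sigma(i)},\epsilon_j\rangle}}{a_S(Z)}\ \Av_{\beta_1}\tilde f(Z^{\beta_1})\ \Av_{\beta_2}\tilde g(Z^{\beta_2}).
\]
Since $\Dim Z^{\beta_1}=\Dim Z+\epsilon_i+\epsilon_{\sigma(i)}$, equation \eqref{eq:ops} gives
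\[
\Av_{\beta_1}\tilde f(Z^{\beta_1})=q^{\langle\epsilon_i+\epsilon_{\sigma(i)},\epsilon_j\rangle/2}\,\bigl(w_i(Z)w_j(Z)\bigr)^{-1/2}\,(E_if)(Z),
\]
and likewise for $\tilde g$, with $i$ and $j$ exchanged. The factors $w_i$ and $w_j$ cancel. As $\langle\epsilon_{\sigma(j)},\epsilon_i\rangle=\langle\epsilon_{\sigma(i)},\epsilon_j\rangle$, the powers of $q$ combine to $q^{(\epsilon_i,\epsilon_j)/2}$. So the contribution is
\[
\frac{\nu^{-(\epsilon_i,\epsilon_j)}}{q-1}(E_if,E_jg)_{\mathcal{M}}=\nu^{-(\epsilon_i,\epsilon_j)}(F_jE_if,g)_{\mathcal{M}} .
\]

Adding the three contributions and using the non-degeneracy of $(\cdot,\cdot)_{\mathcal{M}}$, we obtain relation (3).
\end{proof}

\begin{Rem}
The absence of loops was used only for relation (4). As observed in \cite{Young}, relation (3) persists for quivers with loops, $S_i$ being the one-dimensional representation with zero structure maps. The proof above applies to that case unchanged.
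\end{Rem}

\end{document}
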